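\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,algorithm,algpseudocode}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\ind}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pos}[1]{(#1)_+}
\newcommand{\oP}{\mathsf P}
\newcommand{\oU}{\mathsf U}
\newcommand{\oR}{\mathsf R}
\newcommand{\oM}{\mathsf M}

\title{Downward-Closed Delegation to Any Number of Agents}
\author{Claude}
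\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider delegated choice when independent items are spread over several agents. Each agent observes only its own items and has arbitrary private preferences over sets of them. There are no payments, and the principal can verify only the set that it selects. We prove that for every number of agents, every downward-closed constraint and every subadditive objective, a Bayesian incentive compatible mechanism earns at least $1/6$ of the expected offline optimum. At an arbitrarily small further loss, the equilibrium can be made unique. Earlier constant guarantees for downward-closed constraints required a single agent who sees every item.

For additive objectives, and more generally for sums of monotone subadditive functions of the agents' bundles, the guarantee improves to $3/10$, and the hardest downward-closed constraint is one shared budget. Dominant strategies do not suffice: with $m$ agents, universally truthful mechanisms can be held below a $4/m$ fraction of the optimum, even for additive $0/1$ values.

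The proof bounds the dual of the mechanism design problem by replacing the agents, one at a time, with operators that credit only single items and disjoint pairs of bundles. Reimer's inequality shows that a menu earns this credit, and a partition lemma for intersecting families shows that six plays of the operators cover the optimal set.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{principal} who cannot inspect its options may rely on a better-informed \emph{agent}, whose interests differ from its own. In \emph{delegated choice} no money changes hands. The principal can only announce a rule in advance and check the facts about whatever it finally selects. The problem originates with Holmstr\"om~\cite{holmstrom}, and Armstrong and Vickers~\cite{av} studied it for the choice of a project. Kleinberg and Kleinberg~\cite{kk} compared the principal's payoff with the expected offline optimum $V$. They proved that $V/2$ is attainable when one agent proposes one of several independent items.

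Two lines of work extend this theorem. The first keeps a single agent and lets the principal select a set from a family $\F$, with additive values. For matroids the optimal guarantee is again $1/2$~\cite{abhm-matroid}. For arbitrary downward-closed families, Banihashem, Hajiaghayi, Krysta and Shin~\cite{bhks} obtained the constant $0.1098$, which Abdi, Banihashem, Hajiaghayi and Mittal~\cite{abhm} raised to $29/70$. The second line divides the items among several agents, but the principal still selects only one item~\cite{hrs,bd-multi}.

We study the problem that contains both. Think of a funding body that assembles a portfolio of projects from $m$ laboratories. Each laboratory knows only its own projects and cares which of them are funded, while the constraint and the value of the portfolio involve all the laboratories together.

The single-agent guarantees depend on the agent's complete knowledge. Such an agent can be told to bring any feasible set of high value, and it will find one if one exists. With several agents, nobody knows whether such a set exists. The principal has to pool their reports, and a report about an unselected item is never checked, so an agent can conceal items that compete with its favorites. Consulting only one agent can lose a factor of $m$. Offering menus to the agents in turn is a form of online selection, which has no constant guarantee under downward-closed constraints~\cite{bik,rubinstein,rs26}. To our knowledge, no guarantee independent of the size of the instance was known, even for additive $0/1$ values.

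\subsection{Our results}

We show that dispersing the information costs only a constant factor, for all subadditive objectives.

\begin{theorem}[Restatement of Theorem~\ref{thm:main}]\label{thm:intro-main}
For every number of agents, every downward-closed family and every subadditive objective over independent items, some mechanism without payments has a truthful Bayes--Nash equilibrium in which the principal earns at least $V/6$. For every $\varepsilon>0$, some mechanism has a unique equilibrium, in which the principal earns at least $(1-\varepsilon)V/6$.
\end{theorem}

An agent's preferences over its own bundles need not be additive or monotone, and they may be correlated in any way with the states of its items. The principal never observes them. No guarantee above $1/2$ is possible, even when one agent supplies one item~\cite{bd}.

An objective is \emph{separable} if it is a sum, over the agents, of monotone subadditive functions of their bundles. Additive objectives are separable. For this class we obtain a better constant and identify the worst constraint.

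\begin{theorem}\label{thm:intro-sep}
For separable objectives:
\begin{enumerate}[label=(\alph*)]
\item every instance has a mechanism whose unique equilibrium gives the principal at least $3V/10$;
\item a class of agents admits a guarantee $\alpha$ under all downward-closed constraints if and only if it does so when the agents are linked only by one shared budget, with a monotone cost for each bundle.
\end{enumerate}
\end{theorem}

For one agent, the guarantees of~\cite{bhks,abhm} come from deterministic menus, to which the agent has a dominant response. This cannot be extended to many agents. A mechanism is \emph{universally truthful} if it is a lottery over deterministic dominant-strategy mechanisms.

\begin{theorem}[Restatement of Theorem~\ref{thm:hard}]\label{thm:intro-hard}
For every $m\ge2$ there is an instance with $m$ agents, additive $0/1$ principal values and additive agent values, on which every universally truthful mechanism earns less than $4V/m$. In terms of the number $n$ of items, this ratio is $O(\log\log n/\log n)$.
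\end{theorem}

Our mechanisms are randomized and use the joint law of each agent's items and preferences, whereas the menu of~\cite{abhm} is deterministic and agent-oblivious. For one agent with additive values, its constant $29/70$ remains the best known. We do not claim that $1/6$ or $3/10$ is optimal, and we do not bound the running time. Theorem~\ref{thm:intro-hard} leaves open the case of dominant-strategy mechanisms that are truthful only in expectation.

\subsection{Techniques}

\paragraph{Duality.}
The best mechanism solves a linear program in which the agents interact only through feasibility and the objective. In its dual, each agent receives a bonus that depends on its bundle and its type, and the principal optimizes offline with the bonuses included. Once the types of the other agents are fixed, agent $j$'s bonus is worth at least as much as any menu offered to $j$, up to a charge that the dual pays anyway (Lemma~\ref{lem:dual}). The menu may depend on the other types, since it appears only in the analysis. This is why the bounds for online selection do not apply.

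\paragraph{The warm-up.}
For a separable objective, the other agents act on agent $j$ as a monotone price on bundles. A threshold menu earns enough against every such price. Its analysis uses the fact that the items outside the proposal are, on average, worth no more than a fresh instance.

\paragraph{The main proof.}
For a general subadditive objective, the other agents induce a function on $j$'s bundles that may have strong complementarities, and no menu need approximate its maximum. We therefore compare with a weaker benchmark, which credits the best single item and the worse of two disjoint bundles. Menus compete with both quantities for \emph{every} function. It remains to show that little is lost when all $m$ agents are weakened in this way. We run six plays of the weakened agents in parallel and split each agent's optimal bundle among them. The six outcomes partition the optimal set, so subadditivity is applied just once, at the end.

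\subsection{Related work}

\paragraph{Delegation.}
Bechtel and Dughmi~\cite{bd} introduced combinatorial constraints and lottery mechanisms into the model of~\cite{kk}. The closest work to ours is~\cite{bhks,abhm} for downward-closed constraints and~\cite{hrs,bd-multi} for several agents. Our model follows the latter two papers in letting the agents send arbitrary messages and verifying only the outcome. Dughmi and Ghosh~\cite{dg} study assignment without money when agents can hide their options.

\paragraph{Bayesian mechanism design.}
Duality over interim allocations is a standard tool~\cite{afhhm,cdw12,cdw16}. Alaei~\cite{alaei} reduces many agents to one under supply constraints, by rounding an ex ante relaxation online. Closer to our argument are recent results on gains from trade under downward-closed constraints. Liu, Qin and Wang~\cite{lqw} transfer Lagrangian bounds from bilateral trade to matching markets, and Bergemann et al.~\cite{bcwwx} bound every dual solution in multidimensional markets. These papers also obtain a guarantee without describing the optimal mechanism, but they concern markets with payments and additive gains. Our unique-equilibrium construction adapts that of Abreu and Matsushima~\cite{am}.

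\paragraph{Probabilistic and combinatorial tools.}
Separating single large items from a concentrated remainder is the core--tail method~\cite{bilw,rw}, which Immorlica, Singla and Waggoner~\cite{isw} applied to stopping problems with linear correlations. We implement it with the van den Berg--Kesten--Reimer inequality~\cite{bk,reimer}. Covering the optimum with a few coupled outcomes is the usual way to exploit subadditivity~\cite{feige,cc}. Our partition lemma is a variant, for two families, of the classical observation that an intersecting hypergraph without singletons is $3$-colorable~\cite{el}.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the model and the dual, and Section~\ref{sec:hard} treats dominant strategies. Section~\ref{sec:warmup} handles separable objectives. Section~\ref{sec:mech} states the main theorem, Sections~\ref{sec:local} and~\ref{sec:hybrid} prove its inequalities, and Section~\ref{sec:unique} makes the equilibrium unique and completes the proofs.

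\section{Model and preliminaries}\label{sec:prelim}

\subsection{Delegation to several agents}

A set $E$ of $n$ items is partitioned into nonempty sets $E_1,\dots,E_m$, one for each agent. The feasible family $\F\subseteq2^E$ is downward closed and contains every singleton, since other items can be deleted. We write $S_j=S\cap E_j$, and call the members of $\B_j=\F\cap2^{E_j}$ the \emph{bundles} of agent $j$.

Item $i$ has a random \emph{state} $X_i$. The states are independent and have finite supports. The principal values a feasible set $S$ at $v(S,X_S)\ge0$, which we abbreviate to $v(S)$, and $v(\varnothing)=0$. We assume that $v$ is \emph{subadditive}: in every realization,
\[
 v(S\cup S')\le v(S)+v(S')\qquad\text{whenever }S\cap S'=\varnothing\text{ and }S\cup S'\in\F.
\]
The main theorem does not need monotonicity. The objective is \emph{separable} if $v(S)=\sum_jv_j(S_j,X_{S_j})$, with every $v_j$ subadditive, nondecreasing under inclusion and zero at $\varnothing$. The additive objective $v(S)=\sum_{i\in S}X_i$ of~\cite{bhks,abhm} is an example. The benchmark is
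\[
 V=\E\max_{S\in\F}v(S).
\]

Agent $j$ has a utility function $u_j$ on $\B_j$, with $u_j(\varnothing)=0$ and $u_j(T)>0$ for $T\ne\varnothing$. It privately observes its \emph{type} $t_j=(X_{E_j},u_j)$. Types are independent across agents, and their laws have finite support and are common knowledge. Within a type, $u_j$ may depend arbitrarily on $X_{E_j}$. For a possible type $t$ we write $x(t)$ and $u_t$ for its two components.

A \emph{labeled set} is a feasible set together with a claimed state for each of its items. A \emph{mechanism} gives each agent a finite set of messages and maps each message profile to a lottery over labeled sets. The principal draws a labeled set $S$ and checks the states of its items, and of no others. Agent $j$ receives $S_j$ if all labels on $S_j$ are correct, and otherwise receives nothing. The union of the received bundles is implemented. Agents maximize expected utility, and \emph{equilibrium} means Bayes--Nash equilibrium, possibly in mixed strategies.

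\subsection{Truthful rules and menus}

A \emph{rule} $\sigma$ for agent $j$ assigns to each type $t$ a distribution $\sigma(\cdot\mid t)$ on $\B_j$. It is \emph{truthful} if, for all types $t,t'$,
\begin{equation}\label{eq:ic}
 \sum_T\sigma(T\mid t)\,u_t(T)\ \ge\ \sum_T\sigma(T\mid t')\,u_t(T)\,\ind_{\{x_T(t)=x_T(t')\}}.
\end{equation}
The truthful rules form a polytope $\Sigma_j$, which contains the rule that always assigns $\varnothing$. For a function $h$ of a bundle and a type, put $\langle\sigma,h\rangle=\E\sum_T\sigma(T\mid t_j)h(T,t_j)$.

A \emph{menu} is a set of nonempty labeled bundles. Its rule gives each type a favorite correctly labeled member, with ties broken in any fixed way, and gives $\varnothing$ if there is none. This rule is truthful: if the choice $T$ of type $t'$ has $x_T(t)=x_T(t')$, then type $t$ could have chosen it too.

An \emph{allocation} $a$ maps each type profile to a distribution on $\F$. Its \emph{interim rule} for agent $j$ is the law of $S_j$ given $t_j$. Define
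\begin{equation}\label{eq:lp}
 \OPT=\max\bigl\{\E_{t,\,S\sim a(t)}\,v(S):\ \text{every interim rule of $a$ is truthful}\bigr\}.
\end{equation}
This is a feasible and bounded linear program. The \emph{direct mechanism} of $a$ asks for the types, draws a set from $a$ at the reported profile, and labels it with the reported states.

\begin{lemma}\label{lem:revelation}
If $a$ is feasible in~\eqref{eq:lp}, then truthful reporting is an equilibrium of its direct mechanism. No equilibrium of any mechanism gives the principal more than $\OPT$.
\end{lemma}

\begin{proof}
When the other agents are truthful, the two sides of~\eqref{eq:ic} are the utilities of type $t$ from reporting $t$ and $t'$. This proves the first claim. For the second, let $a(t)$ be the law of the implemented set in a given equilibrium. Type $t$ of agent $j$ can copy the strategy of type $t'$. It then receives $T$ whenever $t'$ would have received $T$ and $x_T(t)=x_T(t')$. Copying is not profitable, so the interim rules of $a$ satisfy~\eqref{eq:ic}.
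\end{proof}

\subsection{Duality}

\begin{lemma}\label{lem:dual}
There are real functions $\theta_j(T,t_j)$ with $\theta_j(\varnothing,\cdot)=0$, and numbers $r_j$, such that
\begin{equation}\label{eq:dual}
 \OPT=\E\max_{S\in\F}\Bigl[v(S)+\sum_j\theta_j(S_j,t_j)\Bigr]+\sum_jr_j,
\end{equation}
and such that, for every agent $j$, every real function $h$ and every $\sigma\in\Sigma_j$,
\begin{equation}\label{eq:bonus}
 \E\max_{T\in\B_j}\bigl[h(T,t_j)+\theta_j(T,t_j)\bigr]\ \ge\ \langle\sigma,h\rangle-r_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_j$ be the interim rule of $a$ for agent $j$. Write~\eqref{eq:lp} as a maximum over all allocations $a$ and all $\sigma_j\in\Sigma_j$, subject to
\[
 \Prb(t_j)\bigl(a_j(T\mid t_j)-\sigma_j(T\mid t_j)\bigr)=0\qquad\text{for all $j$, $t_j$ and $T\ne\varnothing$}.
\]
By strong duality, these equations have multipliers $\theta_j(T,t_j)$ for which $\OPT$ equals the maximum of $\E v(S)+\sum_j\langle a_j,\theta_j\rangle-\sum_j\langle\sigma_j,\theta_j\rangle$ with the equations removed. The maximum over $a$ can be taken separately at each type profile. This gives~\eqref{eq:dual} with $r_j=-\min_{\sigma\in\Sigma_j}\langle\sigma,\theta_j\rangle$. The left side of~\eqref{eq:bonus} is at least $\langle\sigma,h\rangle+\langle\sigma,\theta_j\rangle\ge\langle\sigma,h\rangle-r_j$.
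\end{proof}

\subsection{Disjoint occurrence}

A set $K$ of coordinates \emph{witnesses} an event $A$ at $x$ if every vector that agrees with $x$ on $K$ lies in $A$. Let $A\mathbin\Box B$ be the event that $A$ and $B$ have disjoint witnesses. Reimer's theorem~\cite{reimer}, conjectured by van den Berg and Kesten~\cite{bk}, states that for all events $A,B$ in a finite product probability space,
\begin{equation}\label{eq:reimer}
 \Prb(A\mathbin\Box B)\le\Prb(A)\,\Prb(B).
\end{equation}

\section{Impossibility in dominant strategies}\label{sec:hard}

Call a deterministic mechanism \emph{strategyproof} if its messages are types and truthful reporting is optimal whatever the other agents report. A universally truthful mechanism is a distribution over strategyproof ones. The later sections do not depend on this one.

We use the set system of Babaioff, Immorlica and Kleinberg~\cite{bik}. Fix $m\ge2$, and put $\rho=1/m^2$ and $A=m^{2m}$. Agent $j$ owns the items $(j,g)$ for $g\in[A]$. We call $g$ the \emph{group} of the item, and a set is feasible if all its items belong to one group. Independently, each item is \emph{dead} with probability $1-\rho$, and otherwise is \emph{live} with a uniformly random \emph{rank} $r\in[A]$.

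Number the pairs $(r,g)$ lexicographically from $1$ to $A^2$, and call them \emph{slots}. If $(j,g)$ is live with rank $r$, then slot $(r,g)$ is a \emph{hit} of agent $j$. A live item with slot number $a$ has principal value $1$ and agent value $A^2+1-a$. A dead item has principal value $0$ and agent value $1/2$. The state of an item is its principal value, and a type is determined by its set of hits. Since $A\rho^m=1$,
\begin{equation}\label{eq:hardV}
 V\ge m\bigl(1-(1-\rho^m)^A\bigr)\ge(1-1/e)\,m.
\end{equation}

\begin{lemma}\label{lem:two}
In a strategyproof mechanism, two given agents both receive live items with probability at most $4\rho/(1-\rho)$.
\end{lemma}

\begin{proof}
Take agents $1$ and $2$, and fix the types of the others. Let $M_1(t_2)$ be the set of groups $g$ for which some report of agent $1$ makes the mechanism output $(1,g)$ labeled live. By strategyproofness, agent $1$ receives the item of its earliest hit whose group lies in $M_1(t_2)$, and receives no live item if there is no such hit. Let $\tau_1$ be the number of this slot, or $\infty$, and define $\tau_2$ likewise. Whether $\tau_1=a$ depends only on $t_2$ and on the hits of agent $1$ in slots $1,\dots,a$. The symmetric statement holds for $\tau_2$.

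We reveal the slots along a walk, as in the theory of two-parameter stopping~\cite{ks,mv}. At position $(a,b)$ we know the hits of agent $1$ up to slot $a$ and those of agent $2$ up to slot $b$. The position is a \emph{meeting} if $a$ is a hit of agent $1$, $b$ is a hit of agent $2$, and the two slots have the same group. Agent $1$ is \emph{ready} if $\tau_1=a$ for some pair of types consistent with what we know. Agent $2$ is ready if $\tau_2=b$ for some such pair.

Suppose both are ready, by the pairs $(t_1',t_2')$ and $(t_1'',t_2'')$ respectively. At the profile $(t_1'',t_2')$ we then have both $\tau_1=a$ and $\tau_2=b$. By feasibility the position is a meeting.

Start at $(0,0)$. At any position other than a meeting, take the first agent who is not ready and reveal its next slot. Stop at a meeting, or when the chosen agent has no slots left. The true types are always consistent with what we know, so agent $j$ is never moved beyond $\tau_j$. If $\tau_1$ and $\tau_2$ are both finite, the walk therefore stops at a meeting.

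Call a step of one agent a \emph{trial} if the other agent's current slot is a hit and the newly revealed slot has the same group. A meeting is reached only when a trial reveals a hit. Given the past, a new slot is a hit with probability at most $(\rho/A)/(1-\rho)$. Between consecutive trials of one agent, either the other agent has moved to a later hit, or the rank of the revealed slot has increased. There are at most $A$ hits and $A$ ranks, and neither moves backward, so each agent makes fewer than $2A$ trials. A meeting thus has probability at most $4A\cdot(\rho/A)/(1-\rho)$.
\end{proof}

\begin{theorem}\label{thm:hard}
On this instance, which has $n=m^{2m+1}$ items, every universally truthful mechanism earns less than $4V/m$.
\end{theorem}

\begin{proof}
By averaging, it suffices to consider a strategyproof mechanism. Its payoff is the number $N$ of agents who receive live items. Lemma~\ref{lem:two} gives $\E N(N-1)\le4m(m-1)/(m^2-1)<4$. Every integer satisfies $(N-2)(N-3)\ge0$, that is, $4N\le N(N-1)+6$. Hence $\E N<5/2$, and~\eqref{eq:hardV} completes the proof.
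\end{proof}

\section{Warm-up: separable objectives}\label{sec:warmup}

Throughout this section $v(S)=\sum_jv_j(S_j)$ is separable. A \emph{price} for agent $j$ is a nondecreasing function $p\colon\B_j\to[0,\infty)$ with $p(\varnothing)=0$. Agent $j$ is \emph{$\alpha$-good} if, for every price $p$,
\begin{equation}\label{eq:good}
 \max_{\sigma\in\Sigma_j}\langle\sigma,v_j-p\rangle\ \ge\ \E\max_{T\in\B_j}\bigl[\alpha v_j(T)-p(T)\bigr].
\end{equation}
This is a property of $\B_j$, $v_j$ and the law of $t_j$ alone.

\subsection{From many agents to one}

\begin{proposition}\label{prop:reduction}
If every agent is $\alpha$-good, then $\OPT\ge\alpha V$. Conversely, if an agent is not $\alpha$-good, then $\OPT<\alpha V$ in an instance consisting of independent copies of that agent, linked by one constraint $\sum_jp(S_j)\le B$.
\end{proposition}

\begin{proof}
Take $\theta_j$ and $r_j$ from Lemma~\ref{lem:dual}, and put
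\[
 H_k=\max_{S\in\F}\Bigl[\sum_{j\le k}\bigl(v_j(S_j)+\theta_j(S_j,t_j)\bigr)+\alpha\sum_{j>k}v_j(S_j)\Bigr].
\]
Then $\E H_0=\alpha V$ and $\OPT=\E H_m+\sum_jr_j$. Fix $k\ge1$ and the types of all agents other than $k$. The terms with $j\ne k$ are the same in $H_{k-1}$ and $H_k$. Let $c(T)$ be the maximum of their sum over feasible sets with $S_k=T$. By downward closure $c$ is nonincreasing, so $p=c(\varnothing)-c$ is a price. Moreover,
\[
 H_{k-1}=c(\varnothing)+\max_T[\alpha v_k-p],\qquad
 H_k=c(\varnothing)+\max_T[v_k-p+\theta_k].
\]
Average over $t_k$ using~\eqref{eq:bonus} and~\eqref{eq:good}, and then over the other types. This gives $\E H_k\ge\E H_{k-1}-r_k$. Summing over $k$ proves the first claim.

Now suppose~\eqref{eq:good} fails for agent $j$ and price $p$. Let $D$ be its left side, let $T^*$ attain the maximum on its right side, and put $w=\E v_j(T^*)$ and $b=\E p(T^*)$. Choose $\eta>0$ with $D+b+\eta<\alpha w$. Take $m$ copies of the agent, and let a union of bundles be feasible if its total price is at most $B=m(b+\eta)$. This family is downward closed, and for large $m$ it contains every single bundle. By the law of large numbers, the bundles $T^*$ of all copies fit the budget with probability $1-o(1)$, so $V\ge mw-o(m)$. An allocation with truthful interim rules has expected value minus price at most $mD$, and price at most $B$. Hence $\OPT\le m(D+b+\eta)<\alpha V$ for large $m$.
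\end{proof}

\subsection{A threshold against a price}

\begin{lemma}\label{lem:threshold}
Every agent is $10/33$-good.
\end{lemma}

\begin{proof}
Put $\kappa=23/10$ and $\alpha=1/(1+\kappa)=10/33$. Fix an agent and a price $p$, and write $v$ for $v_j$. Let
\[
 G=\max_T\bigl[\alpha v(T)-p(T)\bigr]\ge0,\qquad g=\E G,\qquad q(s)=\Prb(G\ge s).
\]
If $g=0$, the empty menu suffices, so assume $g>0$. For $s>0$, consider the menu of all labeled bundles with $\alpha v-p\ge s$. Let $C$ be the agent's choice, which is nonempty exactly when $G\ge s$, and put $\Pi_s=\E[v(C)-p(C)]$. On $\{G\ge s\}$ we have $v(C)-p(C)\ge s+\kappa\alpha v(C)$ and $\alpha v(C)\ge s$. Therefore
\begin{equation}\label{eq:profit}
 \Pi_s\ \ge\ sq(s)+\kappa\,\E[\alpha v(C)]\ \ge\ sq(s)/\alpha.
\end{equation}

Let $G'$ be the maximum of $\alpha v-p$ over bundles disjoint from $C$. Split a maximizer $T$ of $G$ into $T\cap C$ and $T\setminus C$. Subadditivity and the monotonicity of $v$ and $p$ give $G\le\alpha v(C)+G'$. If $G\ge s$ and $G'\ge y>0$, then the events $\{G\ge s\}$ and $\{G\ge y\}$ have disjoint witnesses. Integrating~\eqref{eq:reimer} over $y$ gives $\E[G'\ind_{\{G\ge s\}}]\le q(s)g$. Hence
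\begin{equation}\label{eq:overshoot}
 \E[\alpha v(C)]\ \ge\ \E[G\ind_{\{G\ge s\}}]-q(s)g\ =\ \E\pos{G-s}-(g-s)q(s).
\end{equation}
Take $s^*=\kappa\alpha g$, so that $s^*=\kappa(g-s^*)$. When~\eqref{eq:overshoot} is substituted into~\eqref{eq:profit}, the terms in $q(s^*)$ cancel, leaving $\Pi_{s^*}\ge\kappa\,\E\pos{G-s^*}$.

Suppose that $\Pi_s<g$ for all $s>0$. Then $q(y)\le\min(1,\alpha g/y)$ by~\eqref{eq:profit}, and so
\[
 \E\pos{G-s^*}=g-\int_0^{s^*}q(y)\,dy\ \ge\ g-\alpha g(1+\ln\kappa)=\alpha g(\kappa-\ln\kappa).
\]
Since $\ln2.3<0.85$, we get $\Pi_{s^*}\ge g\cdot2.3\cdot1.45/3.3>g$, a contradiction.
\end{proof}

For additive values and $p=0$, inequality~\eqref{eq:overshoot} also follows from the pivotal covariance lemma of~\cite[Lemma~6.2]{abhm}. Reimer's inequality is what extends it to subadditive values.

\section{The mechanism and the main theorem}\label{sec:mech}

We return to an arbitrary subadditive objective. The mechanism is the direct mechanism of an optimal allocation.

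\begin{algorithm}[htbp]
\caption{Delegation to several agents}\label{alg:main}
\begin{algorithmic}[1]
\Require $\F$, the objective $v$ and the laws of the types
\State Compute an optimal solution $a$ of~\eqref{eq:lp} and announce it.
\State Collect a reported type $\hat t_j$ from every agent, and draw $S$ from $a(\hat t)$.
\State For each $j$, implement $S_j$ if its items have the states reported in $\hat t_j$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
On every instance, truthful reporting is an equilibrium of Algorithm~\ref{alg:main}, and it gives the principal $\OPT\ge V/6$. For every $\varepsilon>0$ there is a mechanism with a unique equilibrium, in which the principal earns at least $(1-\varepsilon)V/6$.
\end{theorem}

\subsection{Structure of the proof}

For a function $h\colon\B_j\to\mathbb R\cup\{-\infty\}$, define
\begin{gather*}
 \oU h=\max_{|T|\le1}h(T),\qquad
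 \oP h=\max_{T\cap T'=\varnothing}\min\{h(T),h(T')\},\\
 \oR h=\tfrac12h(\varnothing)+\tfrac13\oP h+\tfrac16\oU h.
\end{gather*}
The maxima range over bundles, and $T=T'=\varnothing$ is allowed. The operator $\oR$ is nondecreasing in $h$. It satisfies $\oR h\ge h(\varnothing)$, and $\oR(h+c)=\oR h+c$ for every real constant $c$.

Section~\ref{sec:local} proves two facts about $\oR$, neither of which assumes any structure of $h$: a menu earns at least $\E\,\oR h$, and six copies of $\oR$ pay for a partition of any bundle. Section~\ref{sec:hybrid} uses the second fact to bound the value of $m$ nested operators from below. It then uses the first to exchange the operators for the bonuses in~\eqref{eq:dual}.

\section{Singletons and disjoint pairs}\label{sec:local}

\subsection{Two menus}

\begin{lemma}\label{lem:menus}
Let $h(T)=h(T,X_T)$ be a real function of the labeled bundles of agent $j$. There is a menu whose rule $\sigma$ satisfies $\langle\sigma,h\rangle\ge\E\,\oR h$.
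\end{lemma}

\begin{proof}
Subtracting a constant, assume $h(\varnothing)=0$. Let $W=\max_Th(T)$ and $a=\max_{s>0}s\Prb(W\ge s)$. The maximum is attained because $W$ has finite support. At a maximizer $s$, the menu of labeled bundles with $h\ge s$ earns at least $a$.

For any $s>0$, if $\oP h\ge s$ then $\{W\ge s\}$ has two disjoint witnesses. By~\eqref{eq:reimer},
\[
 \E\,\oP h\ \le\ \int_0^\infty\Prb(W\ge s)^2\,ds\ \le\ \int_0^\infty\min\{1,a^2/s^2\}\,ds\ =\ 2a.
\]

The second menu is the single-item threshold of~\cite{sc,kk}. The variables $Z_i=h(\{i\})$ for $i\in E_j$ are independent. Let $b\ge0$ solve $b=\sum_i\E\pos{Z_i-b}$. Since $\oU h\le b+\sum_i\pos{Z_i-b}$, we have $\E\,\oU h\le2b$. Offer the singletons with $Z_i\ge b$, and let $\pi$ be the probability that at least one is available. The agent must choose $i$ when it is the only one available, so this menu earns at least
\[
 b\pi+\sum_i\E\pos{Z_i-b}\,\Prb(Z_{i'}<b\text{ for all }i'\ne i)\ \ge\ b\pi+b(1-\pi)=b.
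\]
Finally $\E\,\oR h\le\frac23a+\frac13b\le\max(a,b)$, so one of the two menus suffices.
\end{proof}

\subsection{Partitioning a bundle}

\begin{lemma}\label{lem:partition}
Let $T\in\B_j$, and let $h_1,\dots,h_6\colon\B_j\to\mathbb R\cup\{-\infty\}$ be finite on the subsets of $T$. There is a partition $(K_1,\dots,K_6)$ of $T$, with empty parts allowed, such that
\[
 \sum_{\ell=1}^6h_\ell(K_\ell)\ \le\ \sum_{\ell=1}^6\oR h_\ell.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the minimum of the left side over all partitions. We first show that
\begin{equation}\label{eq:roles}
 \mu\ \le\ \oP h_1+\oP h_2+\oU h_3+h_4(\varnothing)+h_5(\varnothing)+h_6(\varnothing).
\end{equation}
For $\ell=1,2$, let $\mathcal A_\ell=\{K\subseteq T:h_\ell(K)>\oP h_\ell\}$. By the definition of $\oP$, the family $\mathcal A_\ell$ contains neither the empty set nor two disjoint sets.

If both families are empty, take $K_1=T$ and leave the other parts empty. Otherwise let $A$ be an inclusion-minimal member of $\mathcal A_1\cup\mathcal A_2$. By symmetry assume $A\in\mathcal A_1$. Choose $i\in A$, and put
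\[
 K_1=T\setminus A,\qquad K_2=A\setminus\{i\},\qquad K_3=\{i\},\qquad K_4=K_5=K_6=\varnothing.
\]
Then $K_1\notin\mathcal A_1$ because it is disjoint from $A$, and $K_2\notin\mathcal A_2$ by minimality. In both cases $h_1(K_1)\le\oP h_1$, $h_2(K_2)\le\oP h_2$ and $h_3(K_3)\le\oU h_3$, which proves~\eqref{eq:roles}.

The same inequality holds after any permutation of the six functions. In the average over all permutations, each $h_\ell$ contributes $\frac26\oP h_\ell+\frac16\oU h_\ell+\frac36h_\ell(\varnothing)=\oR h_\ell$.
\end{proof}

Taking $h=h_1=\dots=h_6=v$ in the two lemmas shows that a menu for one agent earns a sixth of that agent's own expected optimum. By subadditivity, a menu for the best agent earns at least $V/(6m)$. The dependence on $m$ in Theorem~\ref{thm:hard} is therefore tight up to a constant.

\section{Replacing the agents one at a time}\label{sec:hybrid}

Take $\theta_j$ and $r_j$ from Lemma~\ref{lem:dual}. For a fixed type profile, define a function on $\B_1\times\dots\times\B_m$ by
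\[
 \bar v(T_1,\dots,T_m)=\begin{cases}
 v(T_1\cup\dots\cup T_m)&\text{if the union is feasible},\\
 -\infty&\text{otherwise}.
 \end{cases}
\]
Given a function of several bundles, we can eliminate the argument $T_j$ in two ways, holding the other arguments fixed. The operator $\oR_j$ applies $\oR$ in that argument. The operator $\oM_j$ adds $\theta_j(T_j,t_j)$ and maximizes over $T_j$. Each gives at least the value at $T_j=\varnothing$, and the operators $\oM_j$ commute with one another. With operators acting from right to left, put
\[
 H_k=\oR_{k+1}\cdots\oR_m\,\oM_1\cdots\oM_k\,\bar v\qquad(0\le k\le m).
\]
Each $H_k$ is a real function of the type profile, and~\eqref{eq:dual} says that
\begin{equation}\label{eq:top}
 \OPT=\E H_m+\sum_jr_j.
\end{equation}

\subsection{Six plays cover the optimum}

\begin{lemma}\label{lem:bottom}
For every type profile and every $S\in\F$, we have $6H_0\ge v(S)$.
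\end{lemma}

\begin{proof}
Put $g_k=\oR_{k+1}\cdots\oR_m\bar v$, a function of $T_1,\dots,T_k$. Thus $g_0=H_0$ and $g_m=\bar v$. If all its arguments are subsets of $S$, then their union is feasible and $g_k$ is finite.

We construct partitions $(K_k^1,\dots,K_k^6)$ of $S_k$, for $k=1,\dots,m$ in turn, so that
\begin{equation}\label{eq:plays}
 \sum_{\ell=1}^6g_k(K_1^\ell,\dots,K_k^\ell)\ \le\ 6H_0.
\end{equation}
For $k=0$ this is an equality. Given the first $k-1$ partitions, put $h_\ell(T)=g_k(K_1^\ell,\dots,K_{k-1}^\ell,T)$. Then $\oR h_\ell=g_{k-1}(K_1^\ell,\dots,K_{k-1}^\ell)$, so Lemma~\ref{lem:partition} provides a partition of $S_k$ that preserves~\eqref{eq:plays}.

At $k=m$, the six sets $K^\ell=K_1^\ell\cup\dots\cup K_m^\ell$ partition $S$ and are feasible. Subadditivity and~\eqref{eq:plays} give $v(S)\le\sum_\ell v(K^\ell)\le6H_0$.
\end{proof}

\subsection{One replacement}

\begin{lemma}\label{lem:step}
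For $1\le k\le m$, we have $\E H_k\ge\E H_{k-1}-r_k$.
\end{lemma}

\begin{proof}
Fix the types of all agents other than $k$. Let $f=\oM_1\cdots\oM_{k-1}\bar v$, a function of $T_k,\dots,T_m$. For $T\in\B_k$ put
\[
 h(T)=\oR_{k+1}\cdots\oR_m\,f(T,\cdot).
\]
The value $h(T)$ is finite, since it is at least $v(T)$. It depends on $t_k$ only through $X_T$, since the same is true of $\bar v$ when $T_k=T$. By definition, $H_{k-1}=\oR h$.

For every $T\in\B_k$ we have $\oM_kf\ge f(T,\cdot)+\theta_k(T,t_k)$, as functions of $T_{k+1},\dots,T_m$. Apply $\oR_{k+1}\cdots\oR_m$ to both sides. These operators are nondecreasing and commute with adding a constant, so
\[
 H_k\ \ge\ \max_{T\in\B_k}\bigl[h(T)+\theta_k(T,t_k)\bigr].
\]
Types are independent, so fixing the others has not changed the law of $t_k$. Let $\sigma\in\Sigma_k$ be the rule given by Lemma~\ref{lem:menus} for $h$. By~\eqref{eq:bonus},
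\[
 \E_{t_k}H_k\ \ge\ \langle\sigma,h\rangle-r_k\ \ge\ \E_{t_k}\oR h-r_k\ =\ \E_{t_k}H_{k-1}-r_k.
\]
Averaging over the other types proves the lemma.
\end{proof}

\section{A unique equilibrium}\label{sec:unique}

Algorithm~\ref{alg:main} may have equilibria other than the truthful one. We remove them by the method of Abreu and Matsushima~\cite{am}, using a lost lottery in place of a fine.

\begin{proposition}\label{prop:unique}
For every instance and every $0<\varepsilon<1/3$, there is a mechanism with a unique equilibrium, in which the principal earns at least $(1-3\varepsilon)\OPT$.
\end{proposition}

\begin{proof}
Rescale the utilities so that $\sum_Tu_t(T)^2=1$ for every type $t$, and identify types that then coincide. This does not change the equilibrium outcomes of any mechanism, and all utilities now lie in $[0,1]$. Let $N=\max_j|\B_j|$.

\emph{The test.} To test a profile of reports, choose one agent uniformly at random. If its report is $t'$, output each of its nonempty bundles $T$ with probability $u_{t'}(T)/N$, labeled by $x(t')$. With the remaining probability output $\varnothing$. If the chosen agent has type $t$, its utility is
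\[
 \frac1N\sum_Tu_t(T)\,u_{t'}(T)\,\ind_{\{x_T(t)=x_T(t')\}}.
\]
This equals $1/N$ for $t'=t$, and it is strictly smaller otherwise. Indeed, a wrong state removes the positive term of a singleton, and wrong utilities make the Cauchy--Schwarz inequality strict. Let $\gamma\in(0,1]$ be a lower bound on all these losses.

\emph{The mechanism.} Put $\delta=\varepsilon\gamma/2$, and choose an integer $K\ge2mN/\delta$. Agent $j$ sends $K+1$ reports $s_j^0,\dots,s_j^K$ of its type. If the profiles $s^0,\dots,s^K$ are not all equal, take the first $k$ with $s^k\ne s^0$, and \emph{flag} every agent with $s_j^k\ne s_j^0$. Then run one of three branches.
\begin{enumerate}[label=(\roman*)]
\item With probability $\varepsilon$, test $s^0$.
\item With probability $\delta$, test $s^0$, but output $\varnothing$ if the chosen agent is flagged.
\item Otherwise choose a round $k\in[K]$ uniformly. With probability $\varepsilon$ test $s^k$, and with probability $1-\varepsilon$ run Algorithm~\ref{alg:main} on $s^k$.
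\end{enumerate}

\emph{Uniqueness.} Correcting a false report $s_j^0$ gains at least $\varepsilon\gamma/m$ in branch~(i), loses at most $\delta/m$ in branch~(ii), and does not affect branch~(iii). Hence $s^0$ is truthful in every equilibrium.

Suppose inductively that $s^0,\dots,s^{k-1}$ are truthful with probability one, and that some type of agent $j$ uses a message with $s_j^k\ne t_j$. This message is flagged surely. Let $\pi$ be the probability that another agent lies in round $k$, and consider correcting $s_j^k$ alone.

Whenever another agent lies in round $k$, agent $j$ is no longer flagged. It therefore gains at least $\pi\delta/(mN)\ge2\pi/K$ in branch~(ii). If round $k$ is selected in branch~(iii) and the others are truthful, the correction gains at least $\varepsilon\gamma/m$ in expectation, by Lemma~\ref{lem:revelation} and the test. The others deviate from truthful reports with probability $\pi$, which lowers this gain by at most $2\pi$. Round $k$ is selected with a positive probability of at most $1/K$, so the gain in branch~(iii) is strictly greater than $-2\pi/K$. The total gain is positive, a contradiction.

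Thus all reports are truthful in every equilibrium. An equilibrium exists because the game is finite. In it, the principal earns at least $(1-\varepsilon-\delta)(1-\varepsilon)\OPT\ge(1-3\varepsilon)\OPT$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:revelation}, truthful reporting is an equilibrium of Algorithm~\ref{alg:main}, and its payoff is $\OPT$. By~\eqref{eq:top}, Lemma~\ref{lem:step} summed over $k$, and Lemma~\ref{lem:bottom} applied to an optimal set,
\[
 \OPT=\E H_m+\sum_jr_j\ \ge\ \E H_0\ \ge\ V/6.
\]
The second claim follows from Proposition~\ref{prop:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-sep}]
Proposition~\ref{prop:reduction} and Lemma~\ref{lem:threshold} give $\OPT\ge\frac{10}{33}V$. Proposition~\ref{prop:unique} with $\varepsilon=1/300$ then gives $\frac{99}{100}\cdot\frac{10}{33}V=\frac3{10}V$, which is~(a).

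For~(b), a class of agents admits a guarantee $\alpha$ under a set of constraints if every instance built from those agents and constraints has a mechanism with an equilibrium of payoff at least $\alpha V$. By Lemma~\ref{lem:revelation}, this means $\OPT\ge\alpha V$. By Proposition~\ref{prop:reduction}, both conditions in~(b) hold exactly when every agent in the class is $\alpha$-good.
\end{proof}

\end{document}
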